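# Global weak solutions for variable-density FENE bead-spring chains: a short proof by a linear scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett and Süli proved that the Navier–Stokes–Fokker–Planck system for dilute FENE-type polymers, with variable density, viscosity and drag, has global weak solutions. We give a short proof. The approximations are obtained by solving linear problems one after another, with no cut-off in the equations and no fixed-point theorem. There is one limit passage, in which one elementary lemma gives strong convergence of both the velocity and the polymer distribution. The same argument proves convergence of the original Barrett–Süli scheme, without their restriction linking the time step to the cut-off.

## 1. Introduction

### Known results

The existence theorem is due to Barrett and Süli [2, Theorem 5.1], following their constant-density result [1]. They discretize in time, cut off the drag term from above and below, and solve each coupled step by a fixed-point theorem. Compactness of the velocity comes from a Nikol'skiĭ estimate. Compactness of the polymer distribution comes from interior interpolation estimates and the Div–Curl lemma.

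The simplest later proof that I know is that of He and Süli [5], based on [3]. They also allow more general Maxwellians, with the stress written in gradient form, and a viscosity depending on the polymer number density. Their proof uses a truncation, two Galerkin levels, Schauder's theorem and three successive limits, and it retains the Nikol'skiĭ and Div–Curl arguments. Peng's recent construction [9], for a constant-density model with internal states, uses an Aubin–Lions argument in $L^1$, but again starts from nonlinear steps with two cut-offs.

### What is new

1. **A linear, decoupled approximation.** We advance the density, then the polymer distribution, then the velocity. This gives up the exact cancellation between drag and stress that the constructions above are designed to preserve. The resulting error is absorbed in one line, (18).

2. **One compactness argument for both unknowns.** The equations control only the time derivatives of $\rho u$ and $\zeta(\rho)h$, where $h$ is the normalized distribution. These rough weights are the reason for the Nikol'skiĭ and Div–Curl arguments. We remove the weights at each fixed time, at the level of weak limits. Poincaré's inequality on cubes then gives strong convergence.

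3. **No theory of weighted Sobolev spaces.** We need no weighted density theorem, weighted compact embedding or Hardy inequality.

Theorem 1 contains every assertion of [2, Theorem 5.1] about the solution, under weaker hypotheses. Its proof occupies Sections 3–5. The theorem in [2] also asserts convergence of a particular scheme when $\Delta t=o(L^{-1})$, where $L$ is the cut-off. Theorem 2 in Section 6 proves this for arbitrary $\Delta t\to0$ and $L\to\infty$. Section 6 is not needed for existence.

Several devices are taken from [2]: exact transport of the density within a time step, the discrete chain rule, the maximum principle for the marginal, the test function $\log(h+\alpha)$, and the gradient form of the stress. All are proved here. The treatment of the density follows [4, 7]. Lemma 2 is an $L^1$ form of the Friedrichs argument used by Hopf [6]; see [8, 10] for related compactness results.

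## 2. The theorem

### Notation

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $D=D_1\times\dots\times D_K$, where $D_i=B(0,\sqrt{b_i})\subset\mathbb R^d$, and let $\mathcal O=\Omega\times D$. Given spring potentials $U_i$, put
$$
M(q)=Z^{-1}e^{-\sum_iU_i(|q_i|^2/2)},\qquad \langle g\rangle=\int_D gM\,dq,\qquad d\nu=M\,dq\,dx,
$$
with $Z$ chosen so that $\langle1\rangle=1$.

An integral with no indicated domain or measure is over $\Omega$ with respect to $dx$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. For functions on $\mathcal O$ we write $\nabla=(\nabla_x,\nabla_q)$. For vector fields on $\Omega$, $(\nabla u)_{jl}=\partial_lu_j$, the symmetric part of $\nabla u$ is $\mathbb Du$, and $(\nabla u)q=((\nabla u)q_1,\dots,(\nabla u)q_K)$. We use the Hilbert spaces
$$
V=\{w\in H^1_0(\Omega)^d:\operatorname{div}w=0\},\qquad X=\{g\in W^{1,1}_{\rm loc}(\mathcal O):g,\nabla g\in L^2(\nu)\}.
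$$

Let $T,\varepsilon,\lambda,k>0$, and let $A\in\mathbb R^{K\times K}$ be symmetric with least eigenvalue $a_0>0$. Define
$$
a(g,\varphi)=\int_{\mathcal O}\Big(\varepsilon\nabla_xg\cdot\nabla_x\varphi+\frac1{4\lambda}\sum_{i,j}A_{ij}\nabla_{q_j}g\cdot\nabla_{q_i}\varphi\Big)d\nu .
$$
The entropy function, Fisher information and Kramers tensor are
$$
F(s)=s\log s-s+1,\qquad I(h)=4a(\sqrt h,\sqrt h),\qquad \mathcal C(h)=\sum_i\big\langle h\,U_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i\big\rangle .
$$
The unknowns are the solvent density $\rho$, the velocity $u$, and $h=\psi/(\zeta(\rho)M)$, where $\psi$ is the probability density. In [2], $h$ is called $\widetilde\psi$. The energy is
$$
E(\rho,u,h)=\frac12\int\rho|u|^2+k\int_{\mathcal O}\zeta(\rho)F(h)\,d\nu .
$$

### Hypotheses

- **(H1)** $U_i\in C^1([0,b_i/2))$, $U_i'\ge0$, and $U_i(s)\to\infty$ as $s\uparrow b_i/2$.
- **(H2)** $\rho_0\in\Upsilon:=\{\rho\in L^\infty(\Omega):\rho_{\min}\le\rho\le\rho_{\max}\}$, where $\rho_{\min}>0$. The functions $\mu,\zeta$ are continuous on $[\rho_{\min},\rho_{\max}]$, with lower bounds $\mu_{\min},\zeta_{\min}>0$.
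- **(H3)** $u_0\in L^2(\Omega)^d$ and $f\in L^2(0,T;L^\varkappa(\Omega)^d)$, where $1<\varkappa<\infty$ if $d=2$ and $\varkappa=6/5$ if $d=3$.
- **(H4)** $h_0\ge0$, $F(h_0)\in L^1(\nu)$, and $\omega:=\|\langle h_0\rangle\|_{L^\infty(\Omega)}<\infty$.

The hypotheses of [2] imply these. Write $z_0=\zeta(\rho_0)$ and $E_0=E(\rho_0,u_0,h_0)$.

**Theorem 1.** *Under (H1)–(H4) there exist $\rho,u,h$ with the following properties.*

*(a) For all $1\le p<\infty$, $\rho\in C([0,T];L^p(\Omega))$, and for all $t$, $\rho(t)\in\Upsilon$ and $\int\rho(t)^p=\int\rho_0^p$. Moreover,*
$$
u\in L^\infty(0,T;L^2)\cap L^2(0,T;V),\qquad h\ge0,\qquad\langle h\rangle\le\omega,
$$
$$
F(h)\in L^\infty(0,T;L^1(\nu)),\qquad\sqrt h\in L^2(0,T;X),\qquad\mathcal C(h)\in L^2((0,T)\times\Omega).
$$

*(b) With $z=\zeta(\rho)$,*
$$
-\int_0^T\!\!\int\rho\,\partial_t\eta-\int\rho_0\eta(0)=\int_0^T\!\!\int\rho u\cdot\nabla\eta,\tag{1}
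$$
$$
-\int_0^T\!\!\int\rho u\cdot\partial_tw-\int\rho_0u_0\cdot w(0)=\int_0^T\!\!\int\Big(\big[\rho u\otimes u-\mu(\rho)\mathbb Du-kz\,\mathcal C(h)\big]:\nabla w+\rho f\cdot w\Big),\tag{2}
$$
$$
-\int_0^T\!\!\int_{\mathcal O}zh\,\partial_t\varphi\,d\nu-\int_{\mathcal O}z_0h_0\varphi(0)\,d\nu=\int_0^T\Big(\int_{\mathcal O}zh\big[u\cdot\nabla_x\varphi+(\nabla u)q\cdot\nabla_q\varphi\big]d\nu-a(h,\varphi)\Big).\tag{3}
$$
*These hold for all $\eta\in W^{1,1}(0,T;W^{1,\sigma}(\Omega))$, $w\in W^{1,1}(0,T;V)$ and $\varphi\in W^{1,1}(0,T;W^{1,\infty}(\mathcal O))$ vanishing at $t=T$. Here $1<\sigma<\infty$, with $\sigma\ge6/5$ if $d=3$.*

*(c) For almost every $t$,*
$$
E(\rho,u,h)(t)+\int_0^t\Big(\int\mu(\rho)|\mathbb Du|^2+kI(h)\Big)\le E_0+\int_0^t\!\!\int\rho f\cdot u.\tag{4}
$$

The test functions include those of [2], since $H^s(\mathcal O)\subset W^{1,\infty}(\mathcal O)$ for $s>1+(K+1)d/2$.

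To recover the energy inequality of [2], let $c_0,C_\varkappa$ be the Korn and Sobolev constants:
$$
\|\mathbb Dw\|^2\ge c_0\|w\|_{H^1}^2,\qquad\Big|\int g\cdot w\Big|\le C_\varkappa\|g\|_{L^\varkappa}\|w\|_{H^1}\qquad(w\in H^1_0).
$$
For $\rho\in\Upsilon$, Young's inequality gives
$$
\int\rho g\cdot w\le\frac12\int\mu(\rho)|\mathbb Dw|^2+\frac{c_f}2\|g\|_{L^\varkappa}^2,\qquad c_f=\frac{\rho_{\max}^2C_\varkappa^2}{\mu_{\min}c_0}.\tag{5}
$$
Insert (5) in (4), multiply by two, and use
$$
2I(h)\ge8\varepsilon\|\nabla_x\sqrt h\|^2_{L^2(\nu)}+\frac{a_0}{\lambda}\|\nabla_q\sqrt h\|^2_{L^2(\nu)}.
$$
This gives the inequality of [2] with the same constants.

### Tools

We use textbook functional analysis and the density in $V$ of smooth compactly supported solenoidal fields [11, Ch. I, Theorem 1.6]. The only other input is the following result on linear transport, which [2] also uses. It follows from [4, Proposition II.1, Corollaries II.1–II.2] on extending by zero outside $\Omega$.

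**(DL)** *Let $v\in L^2(0,T;V)$ and $\rho_0\in\Upsilon$. There is exactly one bounded $\rho$ such that*
$$
\int\rho(t)\eta=\int\rho_0\eta+\int_0^t\!\!\int\rho v\cdot\nabla\eta\qquad(0\le t\le T,\ \eta\in C^1(\overline\Omega)).\tag{6}
$$
*It takes values in $\Upsilon$. For $\theta\in C^1(\mathbb R)$, $\theta(\rho)$ satisfies (6) with datum $\theta(\rho_0)$. In particular, $\|\rho(t)\|=\|\rho_0\|$ for all $t$.*

Theorem 1 needs only the last identity.

We also use an elementary product rule. On a finite measure space, if $a_m\to a$ boundedly and in measure and $g_m\rightharpoonup g$ in $L^2$, then $a_mg_m\rightharpoonup ag$ in $L^2$. Constants $c$ depend only on the data.

## 3. Two lemmas

Put $S(h)=\sum_i\langle\nabla_{q_i}h\otimes q_i\rangle$, so that $S(h):\nabla w=\langle(\nabla w)q\cdot\nabla_qh\rangle$.

**Lemma 1 (the stress).** *If $h\ge0$ and $h,\nabla h\in L^1(\nu)$, then the integral defining $\mathcal C(h)$ converges absolutely for almost every $x$, and*
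$$
\mathcal C(h)=S(h)+K\langle h\rangle\,\mathrm{Id}.
$$
*In particular, $\mathcal C(h):\nabla w=S(h):\nabla w$ for $w\in V$. If $\sqrt h\in X$ and $\langle h\rangle\le\omega$, then*
$$
\|S(h)\|^2+\|\nabla h\|_{L^1(\nu)}^2\le cI(h).\tag{7}
$$

*Proof.* By (H1), for $\delta>0$ the function $(M-\delta)_+$ is Lipschitz with compact support in $D$. Its $q_i$-gradient is $-\mathbf 1_{\{M>\delta\}}MU_i'q_i$. For almost every $x$, integration by parts gives
$$
\int_{\{M>\delta\}}hU_i'\,q_i\otimes q_i\,M\,dq=\int_D(\nabla_{q_i}h\otimes q_i+h\,\mathrm{Id})\,(M-\delta)_+\,dq .
$$
Take traces and let $\delta\downarrow0$. Since $hU_i'\ge0$, monotone convergence shows that $\langle hU_i'|q_i|^2\rangle<\infty$. Dominated convergence then gives the matrix identity.

Estimate (7) follows from $\nabla h=2\sqrt h\,\nabla\sqrt h$, which gives $\langle|\nabla h|\rangle^2\le4\omega\langle|\nabla\sqrt h|^2\rangle$. ∎

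**Lemma 2 (compactness).** *Let $(Y,\pi)$ be $(\Omega,dx)$ or $(\mathcal O,\nu)$. Let $g_m:(0,T]\to L^1(\pi)\cap W^{1,1}_{\rm loc}(Y)$ be step functions such that*

1. *the family $\{g_m(t)\}_{m,t}$ is bounded in $L^1(\pi)$ and uniformly integrable;*
2. *$\sup_m\int_0^T\|\nabla g_m\|_{L^1(\pi)}\,dt<\infty$;*
3. *$g_m(t)\rightharpoonup g(t)$ in $L^1(\pi)$ for every $t$.*

*Then $g_m\to g$ in $L^p(0,T;L^1(\pi))$ for every $p<\infty$.*

*Proof.* Fix a compact set $Y_0\subset Y$ and cover it by finitely many grid cubes $Q$ of side $\ell$. For small $\ell$ these lie in a fixed compact subset of $Y$, where $\pi$ is comparable to Lebesgue measure. Poincaré's inequality on each cube gives, for $e=g_m-g_{m'}$,
$$
\int_Y|e|\,d\pi\le\int_{Y\setminus Y_0}|e|\,d\pi+c(Y_0)\,\ell\int_Y|\nabla e|\,d\pi+c(Y_0)\sum_Q\Big|\int_Qe\,dy\Big|.
$$
Integrate in time. By assumption 1, the first term is uniformly small for a suitable $Y_0$. By assumption 2, the second is then uniformly small for a suitable $\ell$. The third tends to zero as $m,m'\to\infty$, by assumption 3 and dominated convergence.

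Thus $(g_m)$ is Cauchy in $L^1(0,T;L^1(\pi))$, and assumption 3 identifies its limit. The bound in $L^\infty(0,T;L^1(\pi))$ gives every finite $p$. ∎

## 4. The linear scheme

Choose solenoidal fields $w_1,w_2,\ldots\in C_c^\infty(\Omega)^d$ whose span is dense in $V$. Let $V_m$ be the span of the first $m$. Choose $R_m\ge1$, and then a time step $\tau=\tau_m=T/N_m$ with $N_m\in\mathbb N$, such that
$$
\|\nabla w\|_{L^\infty}\le R_m\|w\|\quad(w\in V_m),\qquad\tau R_m^2\le1/m.\tag{8}
$$
Put $t_n=n\tau$, and let $f^n$ be the mean of $f$ over $(t_{n-1},t_n)$.

Start from $\rho^0=\rho_0$, $h^0=\min(h_0,m)$, and the orthogonal projection $u^0$ of $u_0$ onto $V_m$ in $L^2(\rho_0\,dx)$. With $E^n=E(\rho^n,u^n,h^n)$, we have $E^0\le E_0$ and $\langle h^0\rangle\le\omega$. Step $n$ has three parts.

**Density.** The flow $\Phi_s$ of $u^{n-1}$ consists of volume-preserving diffeomorphisms of $\Omega$. On $[t_{n-1},t_n]$ set
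$$
\rho_m(t)=\rho^{n-1}\circ\Phi_{t_{n-1}-t},\qquad z_m=\zeta(\rho_m).
$$
For $r\in\{\rho,z\}$ put $r^n=r_m(t_n)$, and let $\bar r^n$ be the mean of $r_m$ over $(t_{n-1},t_n)$. Differentiating $\int r_m(t)\eta=\int r^{n-1}\,\eta\circ\Phi_{t-t_{n-1}}$ gives
$$
\frac d{dt}\int r_m\eta=\int r_mu^{n-1}\cdot\nabla\eta\qquad(\eta\in C^1(\overline\Omega)).
$$
By integration and density,
$$
\int(r^n-r^{n-1})\eta=\tau\int\bar r^nu^{n-1}\cdot\nabla\eta\qquad(\eta\in W^{1,3/2}(\Omega)).\tag{9}
$$
Define the discrete transport form
$$
\mathcal T^n_r(g,g^-;\varphi)=\int(r^ng-r^{n-1}g^-)\varphi-\tau\int\bar r^ng\,u^{n-1}\cdot\nabla_x\varphi .
$$
For vector fields we sum over components. For functions on $\mathcal O$ we apply it at almost every fixed $q$.

**Polymer.** Find $h^n\in X$ such that, for all $\varphi\in X$,
$$
\langle\mathcal T_z^n(h^n,h^{n-1};\varphi)\rangle+\tau a(h^n,\varphi)=\tau\int_{\mathcal O}z^nh^n(\nabla u^{n-1})q\cdot\nabla_q\varphi\,d\nu.\tag{10}
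$$

**Velocity.** Find $u^n\in V_m$ such that, for all $w\in V_m$,
$$
\mathcal T_\rho^n(u^n,u^{n-1};w)+\tau\int\mu(\rho^n)\mathbb Du^n:\mathbb Dw=\tau\int\rho^nf^n\cdot w-k\tau\int z^n\mathcal C(h^n):\nabla w.\tag{11}
$$

Both problems are linear. Their estimates rest on one identity.

**Lemma 3 (chain rule).** *Let $G\in C^1(\mathbb R)$ have Lipschitz derivative. For $g\in H^1(\Omega)$ and $g^-\in L^2(\Omega)$,*
$$
\begin{aligned}
\mathcal T_r^n(g,g^-;G'(g))={}&\int r^nG(g)-\int r^{n-1}G(g^-)\\
&+\int r^{n-1}\big[G(g^-)-G(g)-G'(g)(g^--g)\big].
\end{aligned}\tag{12}
$$
*The last integral is nonnegative if $G$ is convex.*

*Proof.* The function $\eta=gG'(g)-G(g)$ has gradient $g\nabla G'(g)$. It belongs to $W^{1,3/2}(\Omega)$ because $H^1\subset L^6$. By (9),
$$
\tau\int\bar r^ng\,u^{n-1}\cdot\nabla G'(g)=\int(r^n-r^{n-1})\big(gG'(g)-G(g)\big).
$$
Substitute this in the definition of $\mathcal T^n_r$. ∎

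**Proposition 4.** *There is a constant $c_1$ such that, for all sufficiently large $m$, every step is uniquely solvable, $h^n\ge0$, $\langle h^n\rangle\le\omega$, $\sqrt{h^n}\in X$, and*
$$
E^n+\tau\int\mu(\rho^n)|\mathbb Du^n|^2+\Big(1-\frac{c_1}m\Big)k\tau I(h^n)\le E^{n-1}+\tau\int\rho^nf^n\cdot u^n.\tag{13}
$$

*Proof.* Let $c_1$ be the constant in (18) below, which depends only on the data, and take $m\ge2c_1$. Suppose the steps before step $n$ have been completed. Summing (13) over them and using (5) gives
$$
E^{n-1}\le E_0+\tfrac12c_f\|f\|^2_{L^2(0,T;L^\varkappa)}.
$$
By (8), $\tau\|\nabla u^{n-1}\|_{L^\infty}^2\le c/m$, uniformly in $n$.

*Solvability and positivity.* Write (10) as $B(h^n,\varphi)=\int_{\mathcal O}z^{n-1}h^{n-1}\varphi\,d\nu$, where $B$ is a bounded bilinear form on $X$. Identity (12) with $G(s)=s^2/2$ gives
$$
\mathcal T_r^n(g,0;g)=\frac12\int(r^n+r^{n-1})g^2.\tag{14}
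$$
Applying Young's inequality to the drag term, we obtain
$$
B(g,g)\ge\Big(\zeta_{\min}-\frac cm\Big)\|g\|_{L^2(\nu)}^2+\frac\tau2a(g,g).
$$
For large $m$, the Lax–Milgram theorem gives a unique $h^n$. For $\varphi=\min(h^n,0)$ we have $B(\varphi,\varphi)=B(h^n,\varphi)\le0$. Hence $h^n\ge0$.

*The marginal.* We have $\langle h^n\rangle\in H^1(\Omega)$. Test (10) with $\varphi=(\langle h^n\rangle-\omega)_+$, which is independent of $q$. The drag term vanishes, leaving
$$
\mathcal T_z^n(\langle h^n\rangle,\langle h^{n-1}\rangle;\varphi)+\tau\varepsilon\|\nabla\varphi\|^2=0.
$$
By (12) with $G(s)=\frac12(s-\omega)_+^2$, we get $\int z^nG(\langle h^n\rangle)\le\int z^{n-1}G(\langle h^{n-1}\rangle)=0$. Thus $\langle h^n\rangle\le\omega$.

*Entropy.* Let $\alpha>0$ and test (10) with $\log(h^n+\alpha)\in X$. Apply (12) with $G(s)=F(s+\alpha)$ for $s\ge0$, continued by its tangent line for $s<0$. This gives
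$$
\begin{aligned}
\int_{\mathcal O}z^nF(h^n+\alpha)\,d\nu+\tau I(h^n+\alpha)\le{}&\int_{\mathcal O}z^{n-1}F(h^{n-1}+\alpha)\,d\nu\\
&+\tau\int_{\mathcal O}z^n\frac{h^n}{h^n+\alpha}(\nabla u^{n-1})q\cdot\nabla_qh^n\,d\nu .
\end{aligned}
$$
Let $\alpha\downarrow0$. The three displayed integrals converge by dominated convergence, since $h^n\in X$, $h^{n-1}\in L^2(\nu)$, and $\nabla h^n=0$ almost everywhere on $\{h^n=0\}$. Therefore $\sqrt{h^n+\alpha}$ is bounded in $X$ and converges weakly there to $\sqrt{h^n}$. By lower semicontinuity,
$$
\int_{\mathcal O}z^nF(h^n)\,d\nu+\tau I(h^n)\le\int_{\mathcal O}z^{n-1}F(h^{n-1})\,d\nu+\tau\int z^nS(h^n):\nabla u^{n-1}.\tag{15}
$$

*Kinetic energy.* By (14), problem (11) is coercive and so has a unique solution. Test it with $u^n$ and use Lemmas 1 and 3:
$$
\begin{aligned}
&\frac12\int\rho^n|u^n|^2+\frac12\int\rho^{n-1}|u^n-u^{n-1}|^2+\tau\int\mu(\rho^n)|\mathbb Du^n|^2\\
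&\qquad=\frac12\int\rho^{n-1}|u^{n-1}|^2+\tau\int\rho^nf^n\cdot u^n-k\tau\int z^nS(h^n):\nabla u^n.
\end{aligned}\tag{16}
$$
Add $k$ times (15). The two stress terms leave the error
$$
e^n=k\tau\int z^nS(h^n):\nabla(u^{n-1}-u^n).\tag{17}
$$
By (7), (8) and Young's inequality,
$$
|e^n|\le c\tau R_mI(h^n)^{1/2}\|u^n-u^{n-1}\|\le\frac{\rho_{\min}}2\|u^n-u^{n-1}\|^2+\frac{c_1}mk\tau I(h^n).\tag{18}
$$
The first term on the right is absorbed by the second term of (16). This proves (13). ∎

## 5. Proof of Theorem 1

For $t\in(t_{n-1},t_n]$ put $t^+=t_n$ and
$$
(\rho_m^+,z_m^+,u_m,v_m,h_m,f_m)(t)=(\rho^n,z^n,u^n,u^{n-1},h^n,f^n).
$$
Then $\rho_m(t)\in\Upsilon$, $\|\rho_m(t)\|=\|\rho_0\|$, $h_m\ge0$ and $\langle h_m\rangle\le\omega$. Sum (13), and use (5), Korn's inequality and $\tau\|\nabla u^0\|^2\le c$. This gives
$$
\sup_t\Big(\|u_m\|+\|v_m\|+\int_{\mathcal O}F(h_m)\,d\nu\Big)+\int_0^T\big(\|\nabla u_m\|^2+\|\nabla v_m\|^2+I(h_m)\big)\le c.\tag{19}
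$$

Summing the equations of the scheme gives, for $\eta\in C^1(\overline\Omega)$, $w\in V_m$ and $\varphi\in W^{1,\infty}(\mathcal O)$,
$$
\int\rho_m(t)\eta=\int\rho_0\eta+\int_0^t\!\!\int\rho_mv_m\cdot\nabla\eta,\tag{20}
$$
$$
\begin{aligned}
\int(\rho_m^+u_m)(t)\cdot w={}&\int\rho_0u^0\cdot w+\int_0^{t^+}\!\!\int\rho_m^+f_m\cdot w\\
&+\int_0^{t^+}\!\!\int\big[\rho_mu_m\otimes v_m-\mu(\rho_m^+)\mathbb Du_m-kz_m^+\mathcal C(h_m)\big]:\nabla w,
\end{aligned}\tag{21}
$$
$$
\begin{aligned}
\int_{\mathcal O}(z_m^+h_m)(t)\varphi\,d\nu={}&\int_{\mathcal O}z_0h^0\varphi\,d\nu-\int_0^{t^+}a(h_m,\varphi)\\
&+\int_0^{t^+}\!\!\int_{\mathcal O}\big[z_mh_mv_m\cdot\nabla_x\varphi+z_m^+h_m(\nabla v_m)q\cdot\nabla_q\varphi\big]d\nu.
\end{aligned}\tag{22}
$$
For fixed test functions, the initial terms converge to the corresponding terms with $u_0$ and $h_0$.

### Step 1. Choice of a subsequence

Fix the test functions. By (19), Lemma 1 and $\langle h_m\rangle\le\omega$, every time integrand in (20)–(22) is bounded in $L^2(0,T)$. Its primitive is therefore uniformly $\frac12$-Hölder, and replacing $t^+$ by $t$ costs $O(\sqrt\tau)$.

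By Arzelà–Ascoli and a diagonal argument, we may assume that the left sides of (20)–(22) converge uniformly in $t$ whenever $\eta,\varphi$ are monomials and $w$ is one of the $w_j$.

We may also assume that $u_m\rightharpoonup u$ in $L^2(0,T;V)$ and weakly-$*$ in $L^\infty(0,T;L^2)$. The bounded sequence $v_m$ has the same weak limit, because $v_m(t)=u_m(t-\tau)$ for $t>\tau$.

### Step 2. The density

Polynomials are dense in $L^2(\Omega)$. So there is a weakly continuous $\rho:[0,T]\to\Upsilon$ such that $\rho_m(s_m)\rightharpoonup\rho(s)$ in $L^2$ whenever $s_m\to s$.

For $\eta\in C^1(\overline\Omega)$, Rellich's theorem gives $\rho_m(t)\nabla\eta\to\rho(t)\nabla\eta$ in $H^{-1}(\Omega)$ for every $t$. By dominated convergence this also holds in $L^2(0,T;H^{-1})$. Thus (20) tends to (6) with $v=u$, and (DL) yields
$$
\|\rho(s)\|=\|\rho_0\|=\|\rho_m(s_m)\|.
$$
Weak convergence with convergence of norms is strong. Hence $\rho$ is strongly continuous and $\rho_m(s_m)\to\rho(s)$ in $L^2$. That is, $\rho_m\to\rho$ in $L^2$ uniformly in time.

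All these functions take values in $[\rho_{\min},\rho_{\max}]$. Consequently, for every continuous $\theta$ and every $p<\infty$,
$$
\theta(\rho_m),\ \theta(\rho_m^+)\to\theta(\rho)\quad\text{in }L^p(\Omega),\text{ uniformly in }t.\tag{23}
$$
The identity $\int\rho_m(t)^p=\int\rho_0^p$ passes to the limit. Put $z=\zeta(\rho)$.

### Step 3. The velocity and the polymer distribution

Fix $t\in(0,T]$. The sequence $u_m(t)$ is bounded in $H$, the $L^2$-closure of $V$. Let $u',u''$ be two of its weak cluster points. By Step 1 and (23),
$$
\int\rho(t)(u'-u'')\cdot w_j=0\qquad\text{for all }j.
$$
By density we may replace $w_j$ by $u'-u''\in H$. Since $\rho(t)\ge\rho_{\min}$, we get $u'=u''$. Thus $u_m(t)$ converges weakly in $L^2$.

By the entropy bound in (19), the family $\{h_m(t)\}_{m,t}$ is uniformly integrable, and so relatively weakly compact in $L^1(\nu)$. Also,
$$
\|((z_m^+-z)h_m)(t)\|_{L^1(\nu)}\le\omega\|(z_m^+-z)(t)\|_{L^1(\Omega)}\to0.
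$$
By Step 1, any two weak cluster points $h',h''$ of $h_m(t)$ therefore satisfy
$$
\int_{\mathcal O}z(t)(h'-h'')\varphi\,d\nu=0\qquad\text{for all polynomials }\varphi.
$$
Since $\mathcal O$ is bounded and $z(t)>0$, Weierstrass' theorem gives $h'=h''$. Thus $h_m(t)$ converges weakly in $L^1(\nu)$ to some $h(t)$, with $h(t)\ge0$ and $\langle h(t)\rangle\le\omega$.

By (7) and (19), Lemma 2 now applies to $h_m$ and to the components of $u_m$. It gives
$$
h_m\to h\quad\text{in }L^p(0,T;L^1(\nu))\qquad(p<\infty),\tag{24}
$$
and $u_m\to u$ in $L^2(0,T;L^1)$. Interpolating with the bound in $L^2(0,T;V)$, we obtain
$$
u_m\to u\quad\text{in }L^2(0,T;L^p)\qquad(p<\infty\text{ if }d=2,\quad p<6\text{ if }d=3).\tag{25}
$$

### Step 4. The limit equations

Since $|\sqrt{h_m}-\sqrt h|^2\le|h_m-h|$, (19) and (24) give
$$
\sqrt{h_m}\to\sqrt h\quad\text{strongly in }L^2(0,T;L^2(\nu))\text{ and weakly in }L^2(0,T;X).\tag{26}
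$$
Hence $\nabla h_m=2\sqrt{h_m}\,\nabla\sqrt{h_m}\rightharpoonup\nabla h$ in $L^1(dt\,d\nu)$. This handles the term $a(h_m,\varphi)$.

By Lemma 1, it also gives $\mathcal C(h_m)\rightharpoonup\mathcal C(h)$ in $L^1((0,T)\times\Omega)$. This sequence is bounded in $L^2$, so by (23) and the product rule,
$$
z_m^+\mathcal C(h_m)\rightharpoonup z\,\mathcal C(h)\quad\text{in }L^2((0,T)\times\Omega).\tag{27}
$$
Likewise, in the same space,
$$
\rho_mv_m\rightharpoonup\rho u,\qquad z_mv_m\rightharpoonup zu,\qquad z_m^+\nabla v_m\rightharpoonup z\nabla u,\qquad\mu(\rho_m^+)\mathbb Du_m\rightharpoonup\mu(\rho)\mathbb Du.
$$
Moreover, $\rho_m^+f_m\to\rho f$ in $L^2(0,T;L^\varkappa)$, by dominated convergence and because $f_m\to f$ in that space. With (25), this lets us pass to the limit in (21).

The function $\langle|h_m-h|\rangle$ is bounded by $2\omega$ and tends to zero in $L^1((0,T)\times\Omega)$, hence also in $L^2$. Therefore
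$$
\langle h_m\xi\rangle\to\langle h\xi\rangle\quad\text{in }L^2((0,T)\times\Omega)\qquad\text{for every }\xi\in L^\infty(\mathcal O).\tag{28}
$$
After integration in $q$, the last integrand in (22) is
$$
z_mv_m\cdot\langle h_m\nabla_x\varphi\rangle+z_m^+\nabla v_m:\sum_i\langle h_m\nabla_{q_i}\varphi\otimes q_i\rangle .
$$
Each product pairs a weakly convergent sequence in $L^2$ with a strongly convergent one. So we may pass to the limit in (22) too.

### Step 5. Time-dependent test functions

Each of the three limit identities has the form
$$
y(t)[\phi]=y_0[\phi]+\int_0^tJ(s)[\phi]\,ds,\qquad J\in L^1(0,T;W'),\tag{29}
$$
where $W$ is $W^{1,\sigma}(\Omega)$, $V$ or $W^{1,\infty}(\mathcal O)$, respectively. In the first two cases we have used $u\in L^2(0,T;L^{\sigma/(\sigma-1)})$ and $u\otimes u\in L^1(0,T;L^2)$, and (29) extends to all $\phi\in W$ by density. In the third case it already holds for all $\phi\in W$.

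Let $\Psi\in W^{1,1}(0,T;W)$ with $\Psi(T)=0$. Take $\phi=-\partial_t\Psi(t)$ in (29) and integrate in $t$. Fubini's theorem gives
$$
-\int_0^Ty(t)[\partial_t\Psi(t)]\,dt=y_0[\Psi(0)]+\int_0^TJ(s)[\Psi(s)]\,ds.
$$
These are (1)–(3).

### Step 6. The energy inequality

Pass to a subsequence with $h_m(t)\to h(t)$ in $L^1(\nu)$ for almost every $t$, and fix such a $t$. Summing (13) gives
$$
E(\rho_m^+,u_m,h_m)(t)+\int_0^t\Big(\int\mu(\rho_m^+)|\mathbb Du_m|^2+\Big(1-\frac{c_1}m\Big)kI(h_m)\Big)\le E_0+\int_0^{t^+}\!\!\int\rho_m^+f_m\cdot u_m.\tag{30}
$$
The right side converges to that of (4), since $\rho_m^+f_m$ converges strongly in $L^2(0,T;L^\varkappa)$ and $u_m$ converges weakly in $L^2(0,T;V)$.

On the left, apply Fatou's lemma to $z_m^+(t)F(h_m(t))$, which converges in measure. For the other terms use weak lower semicontinuity, together with (26) and the weak $L^2$ convergences
$$
\sqrt{\rho_m^+(t)}\,u_m(t)\rightharpoonup\sqrt{\rho(t)}\,u(t),\qquad\sqrt{\mu(\rho_m^+)}\,\mathbb Du_m\rightharpoonup\sqrt{\mu(\rho)}\,\mathbb Du.
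$$
This proves (4), and hence $F(h)\in L^\infty(0,T;L^1(\nu))$. Theorem 1 is proved. ∎

**Remark.** The proof also covers the viscosity law $\mu(\rho,z\langle h\rangle)$ of [5], for continuous $\mu$ bounded between positive constants. Use $\mu(\rho^n,z^n\langle h^n\rangle)$ in (11); this is known before $u^n$ is computed. We used only that the viscosities are bounded above and below and converge in measure. That convergence follows from (23) and (28).

## 6. Convergence of the Barrett–Süli scheme

In this section assume also, as holds in [2], that $\zeta\in C^1$ and $\langle(U_i')^2\rangle<\infty$. Let $\tau=T/N$, $L>1$ and $\beta(s)=\min(s,L)$. The scheme $(\mathrm P_L^{\Delta t})$ of [2], with $\Delta t=\tau$, differs from ours in three ways.

- The space $V_m$ is replaced by $V$, and the density is transported using (DL).
- One requires $h^n\ge0$, and in (10) the factor $h^n\nabla u^{n-1}$ is replaced by $\beta(h^n)\nabla u^n$.
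- The initial values $u^0\in V$ and $h^0\in X$ solve, for all $w\in V$ and $\varphi\in X$,
$$
\int\big(\rho_0(u^0-u_0)\cdot w+\tau\nabla u^0:\nabla w\big)=0,\qquad\int_{\mathcal O}\big(z_0(h^0-\beta(h_0))\varphi+\tau\nabla h^0\cdot\nabla\varphi\big)d\nu=0.\tag{31}
$$

By (DL), identity (9) and Lemma 3 remain valid, and the $L^p$ norms of the density are conserved. In [2] the convective term is written in skew-symmetric form. Identity (9) with $\eta=u^n\cdot w$ turns their momentum equation into (11).

**Theorem 2.** *This scheme is solvable for every $\tau$ and $L$. Take any sequence of its solutions with $\tau_m\to0$ and $L_m\to\infty$. Then a subsequence converges to a triple with all the properties in Theorem 1, in the following sense.*

- *Statements (23)–(27) hold, and (24) also holds for $\beta(h_m)$.*
- *$\rho_m\to\rho$ weakly-$*$ in $L^\infty((0,T)\times\Omega)$.*
- *$u_m\to u$ weakly in $L^2(0,T;V)$ and weakly-$*$ in $L^\infty(0,T;L^2)$.*

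*The statements other than (27) hold for both piecewise constant interpolants of the nodal values and for the piecewise linear one. The step functions with values $\bar\rho^n$ and $\bar z^n$ converge to $\rho$ and $z$ in $L^\infty(0,T;L^p)$ for all $p<\infty$.*

*Proof.* **Estimates.** The proof that $\langle h^n\rangle\le\omega$ is unchanged. Let $F_L$ equal $F$ on $[0,L]$ and satisfy $F_L''=1/\beta$ on $(0,\infty)$. Then $F_L\ge F$, and $F_L$ grows quadratically.

Repeat the entropy estimate with $G(s)=F_L(s+\alpha)$. The factor $h^n/(h^n+\alpha)$ becomes $\beta(h^n)/\beta(h^n+\alpha)$, which has the same bounds and limit. Since $F_L''(s)=\max(1/s,1/L)$, we obtain
$$
\int_{\mathcal O}z^nF_L(h^n)\,d\nu+\tau\max\Big\{I(h^n),\frac{a(h^n,h^n)}L\Big\}\le\int_{\mathcal O}z^{n-1}F_L(h^{n-1})\,d\nu+\tau\int z^nS(h^n):\nabla u^n.\tag{32}
$$
On adding $k$ times (32) to (16), the stress terms cancel. Thus (13) holds with $c_1=0$ and with $F_L$ in place of $F$.

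The second problem in (31) is a step of type (10), with zero velocity, identity diffusion matrix and previous value $\beta(h_0)$. The same arguments give $h^0\ge0$, $\langle h^0\rangle\le\omega$ and
$$
\int_{\mathcal O}z_0F_L(h^0)\,d\nu+4\tau\|\nabla\sqrt{h^0}\|^2_{L^2(\nu)}\le\int_{\mathcal O}z_0F_L(\beta(h_0))\,d\nu\le\int_{\mathcal O}z_0F(h_0)\,d\nu.
$$
Testing the first problem with $u^0$ gives
$$
\int\rho_0|u^0|^2+2\tau\|\nabla u^0\|^2\le\int\rho_0|u_0|^2.
$$
Hence (19) and (30) hold, the latter with $c_1=0$. These bounds and (7) also show that the terms containing $\tau$ in (31) are $O(\sqrt\tau)$ for fixed $w\in V$ and $\varphi\in W^{1,\infty}(\mathcal O)$. So the initial terms in (21) and (22) have the required limits.

**Convergence.** Equations (20)–(22) hold with $\beta(h_m)\nabla u_m$ in place of $h_m\nabla v_m$. Since $0\le\beta(h_m)\le h_m$, Steps 1–3 apply unchanged. The inequality
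$$
|\beta(h_m)-h|\le|h_m-h|+(h-L_m)_+
$$
gives (24), and then (28), for $\beta(h_m)$. Steps 4–6 now apply as well.

The assertions about the other interpolants and averages of the density follow from (23) and the uniform continuity of $t\mapsto\rho(t)\in L^p$. The interpolants with values $u^{n-1},h^{n-1}$ are translates of $u_m,h_m$ by $\tau$, completed by $u^0,h^0$. They obey the same bounds, and have the same strong limits by continuity of translation. The piecewise linear interpolants are convex combinations of the piecewise constant ones. Since norms and $I$ are convex, they too have the same bounds and strong limits. The weak convergences follow from these bounds.

**Solvability.** We use a variant of the fixed-point argument of [2]. Fix the previous step and the transported density. Since $\langle(U_i')^2\rangle<\infty$, the map $\mathcal C:X\to H^1(\Omega)$ is linear and bounded.

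For $g\in X$, let $u[g]\in V$ solve (11) with $g$ in place of $h^n$. Let $P(g)\in X$ solve (10) with its right side replaced by
$$
\tau\int_{\mathcal O}z^n\beta(g_+)(\nabla u[g])q\cdot\nabla_q\varphi\,d\nu.
$$
Both exist uniquely by Lax–Milgram: the forms are bounded because $H^1(\Omega)\subset L^4(\Omega)$, and coercive by (14) and Korn's inequality.

If $g_j\rightharpoonup g$ in $X$, Rellich's theorem gives $\mathcal C(g_j)\to\mathcal C(g)$ in $L^2(\Omega)$. Applied locally in $\mathcal O$, it also gives $g_j\to g$ in measure. Thus $u[g_j]\to u[g]$ in $V$ and $P(g_j)\to P(g)$ in $X$. So $P$ is continuous and compact.

Suppose that $g=\vartheta P(g)$ with $0\le\vartheta\le1$. Then $g$ solves the polymer step with both $h^{n-1}$ and the drag multiplied by $\vartheta$. Testing with $\min(g,0)$ gives $g\ge0$. Add $k$ times the corresponding inequality (32) to $\vartheta$ times (16) for $u[g]$. The stress terms cancel. By (5) and $F_L(\vartheta s)\le1+F_L(s)$, the quantities $\int_{\mathcal O}F_L(g)\,d\nu$ and $a(g,g)$ are bounded independently of $g$ and $\vartheta$. Hence so is $\|g\|_X$.

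Schaefer's fixed-point theorem gives $h^n=P(h^n)\ge0$, and $(u[h^n],h^n)$ solves the step. ∎

## References

1. J. W. Barrett and E. Süli, *Existence and equilibration of global weak solutions to kinetic models for dilute polymers I: finitely extensible nonlinear bead-spring chains*, Math. Models Methods Appl. Sci. 21 (2011), 1211–1289.
2. J. W. Barrett and E. Süli, *Existence of global weak solutions to finitely extensible nonlinear bead-spring chain models for dilute polymers with variable density and viscosity*, J. Differential Equations 253 (2012), 3610–3677. Numbering follows arXiv:1112.4781.
3. M. Bulíček, J. Málek and E. Süli, *Existence of global weak solutions to implicitly constituted kinetic models of incompressible homogeneous dilute polymers*, Comm. Partial Differential Equations 38 (2013), 882–924.
4. R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
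5. C. He and E. Süli, *Existence of large-data global weak solutions to kinetic models of nonhomogeneous dilute polymeric fluids*, arXiv:2202.06445.
6. E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951), 213–231.
7. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.
8. A. Moussa, *Some variants of the classical Aubin–Lions lemma*, arXiv:1401.7231.
9. S. Peng, *Projection–lift equivalence and dissipation-tight compactness for continuum-state FENE–Markov fluids*, arXiv:2607.16993.
10. K. Soga, *A finite difference method for inhomogeneous incompressible Navier–Stokes equations*, arXiv:2302.14018.
11. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
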